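\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\db}{\bar\partial}
\newcommand{\dbs}{\bar\partial^{\star}}

\title{A Short Proof of the Dolbeault Lemma\\ for Temperate Currents.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H.~Skoda proved that, on a relatively compact Stein open subset $\Omega$ of a Stein manifold $X$, the $\db$-equation can be solved among currents which extend to $X$. We give a short proof, which is the same on $\C^n$ and on a manifold. The Riesz representation theorem and an integration by parts reduce the problem to the usual $L^2$ estimates, with no integral kernel and no patching of local solutions. A datum in the Sobolev space $H^{-k}$ has a solution of order $k$. In particular the loss of regularity is at most $n+1$, where $n=\dim X$, instead of $2n+1$ on $\C^n$ and of a loss growing with $k$ on a manifold.
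\end{abstract}

\textbf{Keywords}: Stein open set, temperate current, $\db$-equation, $L^2$ estimates, Dirichlet problem, Caccioppoli inequality.

\section{Introduction}

Our purpose is a short proof of the following theorem. With a larger loss of regularity, it is due to H.~Skoda [Sk2021].

\begin{theorem}\label{main}
Suppose that $\Omega\subset\C^n$ is open, bounded and Stein, and that the $(p,q+1)$-current $f$ on $\C^n$ satisfies $\db f=0$ in $\Omega$. Then the equation
\begin{equation}\label{dbar}
\db w=f\quad\text{in }\Omega
\end{equation}
is solved by a $(p,q)$-current $w$ on $\C^n$ with support in $\bar\Omega$. In addition:
\begin{itemize}
\item[(a)] If $f\in H^{-s}(\C^n)$ with $s>0$, and $k$ is the integer with $s\le k<s+1$, then $w$ can be chosen of order at most $k$. It then lies in $H^{-r-n}(\C^n)$ for all $r>k$, and so in $H^{-s-n-1}(\C^n)$.
\item[(b)] If $f$ has order $m$, then $w$ can be chosen of order at most $m+n+1$.
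\end{itemize}
\end{theorem}

A current on $\Omega$ is called \emph{temperate} when it is the restriction of a current on $\C^n$.

\begin{corollary}
On a bounded Stein open subset of $\C^n$, the Dolbeault complex of temperate currents is exact in positive degrees.
\end{corollary}

Sobolev regularity and order of a current refer to its coefficients. Theorem 1 of [Sk2021] gives a compactly supported solution, with the bounds $H^{-r-2n}$, $H^{-s-2n-1}$ and $m+2n+1$. That paper also treats Stein manifolds and vector bundles, as we do in theorem \ref{mainStein}. (Our comparisons refer to its arXiv version, dated 21 May 2020.)

Skoda's proof starts from an idea of P.~Dolbeault [Dol1956]. By convolution with the fundamental solution of the Laplacian, he replaces $f$ by a cohomologous current which is harmonic in $\Omega$. He bounds its growth by testing it against rescaled mollifiers, applies H\"ormander's estimates, and extends the solution. The convolution, the growth and the extension are each estimated twice, for currents of finite order and for Sobolev spaces. On a manifold he glues local solutions and corrects the error by an iteration, which needs a further weighted estimate for the Newtonian potential and loses regularity at each stage. For subanalytic $\Omega$, P.~Schapira [Scha2021] independently obtained the vanishing of the cohomology by sheaf theory, from H\"ormander's estimates and [KS1996]. For related results on domains with some boundary regularity, see [Sam2002], [Bri2004] and [CH2020].

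Our proof has three steps. Let $D=\db+\dbs$ and $f\in H^{-k}$. First, the Riesz theorem solves the Dirichlet problem $h+D^{2k}h=f$ in $\Omega$ itself. Since the order of this equation is matched to $f$, expanding it gives at once
\[
f=\db v+h+D^kb,\qquad\text{with } h,\ b,\ D^{k+1}b\in L^2(\Omega).
\]
Second, an integration by parts shows that $d^kD^kb\in L^2(\Omega)$, where $d$ is the distance to $\partial\Omega$. Third, we apply H\"ormander's estimates to $h+D^kb$ and extend the solution. The first two steps replace the potential theory, the pointwise estimates, the gluing and the iteration. They also produce the exponent $k$ with no loss, so that this single case gives both (a) and (b).

The plan of reducing to a weighted $L^2$ problem is Skoda's, and so is the third step. The tools of the first two steps are classical. Lemma \ref{growth} is a Caccioppoli inequality, proved as a weighted form of the logarithmic convexity of $j\mapsto\|D^jb\|$. The relation between $H^{-k}$ and the weight $d^{2k}$ is well known for harmonic functions on smooth domains [Lig1986]. Our contribution is the use of these tools through the decomposition above.

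Section \ref{prelim} contains the quoted results and two lemmas. Theorem \ref{main} is proved in section \ref{proof}, and section \ref{stein} carries the proof over to Stein manifolds.

\section{Preliminary definitions and results}\label{prelim}

Let $\Omega\subset\C^n$ be a bounded open set and $d(z)=d(z,\partial\Omega)$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2$ forms on $\Omega$. The latter also denotes the pairing of currents with the space $\mathcal D(\Omega)$ of test forms. For an integer $k\ge0$, $L^{2,k}(\Omega)$ is the space of measurable forms $g$ with $\|d^kg\|<\infty$.

We use H\"ormander's existence theorem ([H\"or1966], theorem 4.4.2) in the following form.

\begin{theorem}\label{hormander}
Let $\Omega$ be bounded and Stein, and let $\varphi$ be plurisubharmonic on $\Omega$. Every $\db$-closed $(p,q+1)$-form $g$ with $e^{-\varphi}g\in L^2(\Omega)$ equals $\db u$ for some $(p,q)$-form $u$ with $e^{-\varphi}u\in L^2(\Omega)$.
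\end{theorem}

By Oka's lemma ([H\"or1966], section 2.6), $-\log d$ is plurisubharmonic when $\Omega$ is Stein. The choice $\varphi=-k\log d$ gives:

\begin{corollary}\label{weighted}
If $\Omega$ is bounded and Stein, every $\db$-closed $(p,q+1)$-form in $L^{2,k}(\Omega)$ equals $\db u$ for some $(p,q)$-form $u\in L^{2,k}(\Omega)$.
\end{corollary}

Let $\dbs$ be the formal adjoint of $\db$ for the Euclidean metric, and let $D=\db+\dbs$ act on sums of forms or currents of bidegrees $(p,0),\dots,(p,n)$. We need four standard properties, in which $k\ge1$ is an integer.
\begin{itemize}
\item[(D1)] $D$ is formally self-adjoint, and $|D(\chi\alpha)-\chi D\alpha|\le C_0|\nabla\chi|\,|\alpha|$ almost everywhere for every Lipschitz function $\chi$ and smooth form $\alpha$.
\item[(D2)] $D^2=\db\dbs+\dbs\db$ preserves bidegrees and commutes with $\db$.
\item[(D3)] On $\mathcal D(\Omega)$, the norm $(\|\phi\|^2+\|D^k\phi\|^2)^{1/2}$ is equivalent to the $H^k$ norm.
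\item[(D4)] A current $\alpha$ with $\alpha+D^{2k}\alpha=0$ in $\Omega$ is smooth in $\Omega$.
\end{itemize}
The first two follow from Leibniz's rule and $\db^2=0$. The operator $D^2$ acts on each coefficient as a negative constant times the ordinary Laplacian. Hence (D3) follows from Plancherel's formula, and (D4) is interior elliptic regularity.

The two lemmas below hold for every bounded open set $\Omega$ and every integer $k\ge1$.

\begin{lemma}\label{growth}
If $b$ is a smooth form on $\Omega$ such that $b$ and $D^{k+1}b$ are in $L^2(\Omega)$, then $D^kb\in L^{2,k}(\Omega)$.
\end{lemma}

\begin{proof}
For $\epsilon>0$, the function $\rho=\max(d-\epsilon,0)$ on $\Omega$ is $1$-Lipschitz and has compact support. Put $a_0=\|b\|$ and $a_j=\|\rho^jD^jb\|$ for $1\le j\le k+1$. We integrate by parts, then use (D1) and the Cauchy--Schwarz inequality. With $C=2kC_0$, this gives
\begin{equation}\label{convex}
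a_j^2=\bigl(D^{j-1}b,\,D(\rho^{2j}D^jb)\bigr)\le a_{j-1}\,(a_{j+1}+Ca_j),\qquad 1\le j\le k.
\end{equation}
Let $M=1+\|b\|+\|d^{k+1}D^{k+1}b\|$ and $A_j=\max(a_j,M)$, so that $A_0=A_{k+1}=M$. We still have $A_j^2\le A_{j-1}(A_{j+1}+CA_j)$: this follows from (\ref{convex}) if $A_j=a_j$, and is obvious if $A_j=M$. In other words,
\[
\frac{A_j}{A_{j-1}}\le\frac{A_{j+1}}{A_j}+C,\qquad 1\le j\le k.
\]
The last ratio $A_{k+1}/A_k$ is at most $1$, so all the ratios are at most $1+kC$. Hence $\|\rho^kD^kb\|\le A_k\le(1+kC)^kM$. This bound does not depend on $\epsilon$, and we conclude by monotone convergence.
\end{proof}

The second lemma goes back to L.~Schwartz [Schw1950]. The argument is the one given in [Sk2021].

\begin{lemma}\label{extension}
Every $(p,q)$-form $u\in L^{2,k}(\Omega)$ extends to a $(p,q)$-current on $\C^n$ of order at most $k$ with support in $\bar\Omega$.
\end{lemma}

\begin{proof}
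For a test form $\phi$ of bidegree $(p,q)$ on $\C^n$, put $N(\phi)=\max_{\bar\Omega}|\nabla^k\phi|$. If $\phi\in\mathcal D(\Omega)$ and $z\in\Omega$, Taylor's formula at a boundary point nearest to $z$ gives $|\phi(z)|\le d(z)^kN(\phi)$. Therefore
\[
|(u,\phi)|\le\operatorname{vol}(\Omega)^{1/2}\,\|d^ku\|\,N(\phi),\qquad\phi\in\mathcal D(\Omega).
\]
By the Hahn--Banach theorem, $\phi\mapsto(u,\phi)$ extends to $\mathcal D(\C^n)$ with the same bound. This bound gives both the order and the support.
\end{proof}

\section{Proof of theorem \ref{main}}\label{proof}

Assume first that $f\in H^{-k}(\C^n)$ for an integer $k\ge1$.

\medskip\noindent
\emph{Step 1.} Let $V$ be the closure in $H^k(\C^n)$ of the test forms of bidegree $(p,q+1)$ on $\Omega$. Its elements have their support in $\bar\Omega$. By (D3), $V$ is a Hilbert space for the scalar product $(h,\phi)+(D^kh,D^k\phi)$, and $\phi\mapsto(f,\phi)$ defines a continuous antilinear form on it. The Riesz representation theorem gives $h\in V$ such that
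\begin{equation}\label{dirichlet}
h+D^{2k}h=f\quad\text{in }\Omega.
\end{equation}
Since $h\in H^k(\C^n)$, we have
\[
v:=D^{2k-2}\dbs h\in H^{1-k}(\C^n),\qquad b:=D^{k-1}\db h\in L^2(\C^n).
\]
The current $v$ has bidegree $(p,q)$, order at most $k-1$ and support in $\bar\Omega$. By (D2),
\[
D^{2k}h=D^{2k-2}(\db\dbs h+D\db h)=\db v+D^kb,
\]
so that (\ref{dirichlet}) reads
\begin{equation}\label{decomposition}
f-\db v=h+D^kb\quad\text{in }\Omega.
\end{equation}

\medskip\noindent
\emph{Step 2.} Apply $\db$ to (\ref{dirichlet}). As $\db f=0$ in $\Omega$, we get $\db h+D^{2k}\db h=0$ there. By (D4), $\db h$ is smooth in $\Omega$, and so is $b$. The same equation says that
\[
D^{k+1}b=-\db h\in L^2(\Omega).
\]
Lemma \ref{growth} now gives $D^kb\in L^{2,k}(\Omega)$. By (\ref{decomposition}), $f-\db v\in L^{2,k}(\Omega)$.

\medskip\noindent
\emph{Step 3.} The form $f-\db v$ is $\db$-closed in $\Omega$. By corollary \ref{weighted}, it equals $\db u$ with $u\in L^{2,k}(\Omega)$. Extend $u$ by lemma \ref{extension}. Then $w=u+v$ solves (\ref{dbar}), has support in $\bar\Omega$ and has order at most $k$.

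\medskip
It remains to read off the theorem. By Sobolev's embedding in real dimension $2n$,
\begin{equation}\label{sobolev}
\text{a compactly supported current of order $\le m$ is in $H^{-r-n}$ for all $r>m$.}
\end{equation}
Assertion (a) follows from the inclusion $H^{-s}\subset H^{-k}$, from (\ref{sobolev}) applied to $w$, and from $s+1>k$. For a general $f$, multiply it by a cutoff function equal to $1$ near $\bar\Omega$. This leaves $f$ unchanged in $\Omega$ and does not increase its order, which becomes a finite number $m$. By (\ref{sobolev}), the three steps apply with $k=m+n+1$. This proves the existence of $w$ and assertion (b).\qed

\begin{remark}\label{precise}
For $f\in H^{-k}$ the solution has the form $w=u+v$, where $v\in H^{1-k}$, $u$ has order at most $k$, and $u_{|\Omega}\in L^{2,k}(\Omega)$. The Stein property is used only in step 3.
\end{remark}

\section{Extension of theorem \ref{main} to Stein manifolds}\label{stein}

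Let $X$ be a Stein manifold of dimension $n\ge1$, let $F$ be a Hermitian holomorphic vector bundle on $X$, and let $\Omega$ be a relatively compact Stein open subset of $X$. We may assume that $X$ is connected. Embed $X$ as a closed submanifold of some $\C^N$ and let $\psi$ be the restriction of $|z|^2$. Then $\omega=i\partial\db\psi$ is a complete K\"ahler metric. Norms, adjoints and the geodesic distance $d$ to $\partial\Omega$ now refer to $\omega$ and to the metric of $F$.

Section \ref{proof} will apply unchanged once corollary \ref{weighted} is available on $X$. As in [Sk2021], this comes from three classical results, which take the place of Oka's lemma and of theorem \ref{hormander}.
\begin{itemize}
\item[(i)] There are $c,\epsilon>0$ such that $-\log d+c\psi$ is plurisubharmonic on $\{z\in\Omega:\ d(z)<2\epsilon\}$ (G.~Elencwajg [Ele1975]).
\item[(ii)] A continuous strictly plurisubharmonic function on a complex manifold is a uniform limit of smooth plurisubharmonic functions (R.~Richberg; see [Dem2012], chapter I, theorem 5.21).
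\item[(iii)] Let $G$ be a Hermitian holomorphic vector bundle on a Stein manifold of dimension $n$ with a K\"ahler metric $\omega$, complete or not. If the curvature of $G$ is at least $\omega\otimes\mathrm{Id}$ in the sense of Nakano, then every $\db$-closed $L^2$ form of bidegree $(n,q+1)$ with values in $G$ is the $\db$ of an $L^2$ form (J.-P.~Demailly [Dem2012], chapter VIII, theorem 6.1).
\end{itemize}

\begin{corollary}\label{weightedStein}
For $k\ge0$, every $\db$-closed $(p,q+1)$-form in $L^{2,k}(\Omega,F)$ equals $\db u$ for some $(p,q)$-form $u\in L^{2,k}(\Omega,F)$.
\end{corollary}

\begin{proof}
By (i), the continuous function $\max(-\log d,-\log\epsilon)+(c+1)\psi$ is strictly plurisubharmonic on $\Omega$. By (ii), there is then a smooth plurisubharmonic function $\varphi$ on $\Omega$ such that $\varphi+\log d$ is bounded. Regard $F$-valued $(p,j)$-forms as $(n,j)$-forms with values in $G=F\otimes\Lambda^pT^{\star}X\otimes\Lambda^nTX$, and multiply the metric of $G$ over $\Omega$ by $e^{-2k\varphi-A\psi}$. Since $\bar\Omega$ is compact, the curvature hypothesis of (iii) holds on $\Omega$ for large $A$. The weight is comparable to $d^{2k}$, so (iii) gives the result.
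\end{proof}

\begin{theorem}\label{mainStein}
With $X$, $F$ and $\Omega$ as above, let $f$ be an $F$-valued $(p,q+1)$-current on $X$ such that $\db f=0$ in $\Omega$. Then $f=\db w$ in $\Omega$ for some $F$-valued $(p,q)$-current $w$ on $X$ with support in $\bar\Omega$.

If $f\in H^{-k}_{\mathrm{loc}}(X,F)$ for an integer $k\ge0$, then $w$ can be chosen of order at most $k$ and of the form $w=u+v$, where $u$ and $v$ have their support in $\bar\Omega$ and
\[
u_{|\Omega}\in L^{2,k}(\Omega,F),\qquad u\in H^{-k-n-1}(X,F),\qquad v\in H^{1-k}(X,F).
\]
In particular $w\in H^{-k-n-1}(X,F)$.
\end{theorem}

\begin{proof}
We check the ingredients of section \ref{proof} for the operator $D=\db+\dbs$ on $F$-valued forms. Properties (D1) and (D2) hold for the same reasons as before.

Recall that if $P$ is an elliptic operator of order $m$ with smooth coefficients, then $\|\phi\|_{H^m}\le C(\|\phi\|_{L^2}+\|P\phi\|_{L^2})$ for smooth $\phi$ supported in a fixed compact set, and the distribution solutions of $P\alpha=0$ are smooth ([Tay2011], chapter 5, section 11). The principal symbol of $D^2$ is a nonzero constant times $|\xi|^2\,\mathrm{Id}$. We may thus take $P=D^k$ and $P=1+D^{2k}$, which gives (D3) and (D4).

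The proof of lemma \ref{growth} is unchanged, since $d$ is $1$-Lipschitz. In the proof of lemma \ref{extension}, let $\nabla$ be the metric connection induced by the Levi-Civita and Chern connections. Taylor's formula is then applied in a parallel orthonormal frame along a shortest geodesic from $\partial\Omega$ to $z$. Such a geodesic exists by completeness, and it stays in $\bar\Omega$. Finally, (\ref{sobolev}) is a local statement.

Section \ref{proof} therefore applies word for word, with corollary \ref{weightedStein} in place of corollary \ref{weighted}. It gives the first assertion and, by remark \ref{precise} and (\ref{sobolev}), the second one for $k\ge1$. For $k=0$, take $v=0$ and extend by zero the solution given by corollary \ref{weightedStein}.
\end{proof}

\begin{remark}
For $k\ge1$, the corresponding theorem of [Sk2021] gives $u_{|\Omega}\in L^{2,r}$, $u\in H^{-r-n-1}$ and $v\in H^{1-k}$, with $r=k(4n+2)-3n-1$. Since $r\ge k+n$, these bounds follow from theorem \ref{mainStein}.
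\end{remark}

\section*{References}

\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

[Bri2004] Brinkschulte, J., \textit{The $\db$-problem with support conditions on some weakly pseudoconvex domains}, Ark. Mat. \textbf{42}, 259--282 (2004).

[CH2020] Chakrabarti, D. and Harrington, P.~S., \textit{Exact sequences and estimates for the $\db$-problem}, arXiv:2007.06405 (2020).

[Dem2012] Demailly, J.-P., \textit{Complex Analytic and Differential Geometry}, Open Content Book (2012).

[Dol1956] Dolbeault, P., \textit{Formes diff\'erentielles et cohomologie sur une vari\'et\'e analytique complexe, I}, Ann. of Math. \textbf{64}, 83--130 (1956).

[Ele1975] Elencwajg, G., \textit{Pseudo-convexit\'e locale dans les vari\'et\'es k\"ahl\'eriennes}, Ann. Inst. Fourier \textbf{25}, no.~2, 295--314 (1975).

[H\"or1966] H\"ormander, L., \textit{An Introduction to Complex Analysis in Several Variables} (1966), third edition, North-Holland, Amsterdam (1990).

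[KS1996] Kashiwara, M. and Schapira, P., \textit{Moderate and formal cohomology associated with constructible sheaves}, M\'em. Soc. Math. France \textbf{64} (1996).

[Lig1986] Ligocka, E., \textit{The Sobolev spaces of harmonic functions}, Studia Math. \textbf{84}, 79--87 (1986).

[Sam2002] Sambou, S., \textit{R\'esolution du $\db$ pour les courants prolongeables}, Math. Nachr. \textbf{235}, 179--190 (2002).

[Scha2021] Schapira, P., \textit{Vanishing of temperate cohomology on complex manifolds}, Ann. Henri Lebesgue \textbf{4}, 863--877 (2021).

[Schw1950] Schwartz, L., \textit{Th\'eorie des distributions}, Tome I, Hermann, Paris (1950).

[Sk2021] Skoda, H., \textit{A Dolbeault lemma for temperate currents}, Ann. Henri Lebesgue \textbf{4}, 879--896 (2021); arXiv:2003.11437.

[Tay2011] Taylor, M.~E., \textit{Partial Differential Equations I. Basic Theory}, second edition, Springer, New York (2011).

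\endgroup

\end{document}
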